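\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{Multisections and Zero-Cycles in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14C25, 14C30, 14D06}

\begin{abstract}
Burke showed that, for a dominant projective morphism from an irreducible variety to a variety of klt type, the condition $CH_0\simeq\ZZ$ passes from the very general fiber to all fibers. We give a short proof that needs neither flattening nor weak factorization. A multisection of degree $d$ forces the degree-zero part of $CH_0$ of every fiber to be killed by $d$, and this group is divisible. We also prove Burke's companion theorem on holomorphic forms without mixed Hodge modules.
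\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rational equivalence survives specialization along a curve. It follows that a flat limit of projective varieties with $CH_0\simeq\ZZ$ again has $CH_0\simeq\ZZ$. Over a base of higher dimension a fiber can be larger than any flat limit, and two of its points need not be limits along a common arc in the base. Burke \cite{Bu} recently proved that the conclusion persists if the base has mild singularities. The purpose of this paper is to simplify his proof.

Varieties are quasi-projective over $\CC$ and may be reducible, points are closed, and resolutions are projective. For projective $F$, we write $CH_0(F)\simeq\ZZ$ when the degree map is bijective.

\begin{introtheorem}[Burke]\label{thmA}
Let $X$ be a variety of klt type, $Y$ an irreducible variety, and $f\colon Y\to X$ a dominant projective morphism whose very general fiber has $CH_0\simeq\ZZ$. Then
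\[
f_*\colon CH_0\big(f^{-1}(Z)\big)\longrightarrow CH_0(Z)
\]
is bijective for every closed subvariety $Z\subset X$. In particular, $CH_0(Y_x)\simeq\ZZ$ for all $x\in X$.
\end{introtheorem}

Burke first makes $f$ flat by the Raynaud--Gruson theorem. This dictates a birational model of $X$, and he compares resolutions by weak factorization. He then uses flatness to lift two given points of a fiber to sections over a common discrete valuation ring.

We never compare two points directly, so none of these three steps is needed. We fix one multisection, of degree $d$ say. It cuts out a class $\tau(x)\in CH_0(Y_x)$ on every fiber, whatever the dimension of the fiber, and we show that
\begin{equation}\label{key}
d\,[y]=\tau(x)\quad\text{in }CH_0(Y_x),\qquad\text{for all }y\in Y_x.
\end{equation}
This identity involves only one point $y$, so it can be checked along a curve through $y$. It shows that $d$ kills the degree-zero part of $CH_0(Y_x)$. That group is divisible, and hence zero.

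Multisections were used by Vial \cite[Theorem 1.3]{Vi2} and by DeVleming--Stapleton \cite[Theorem 2.5]{DS} in the case where $X$ and $Y$ are smooth and projective and $Z=X$. They move zero-cycles off the bad fibers, and the latter authors remove torsion with Roitman's theorem. Our observation is that their identity already holds inside each bad fiber. The passage from fibers to arbitrary $Z$ by Tsen's theorem is Burke's, and we include its short proof. As in \cite{Bu}, the klt hypothesis serves only to supply a resolution of $X$ whose fibers have $CH_0\simeq\ZZ$, for which we quote Hacon--McKernan \cite{HM}. Theorem \ref{thm:chow} assumes only that such a resolution exists, and so it also recovers Burke's more general statement.

Theorem \ref{thmA} has a counterpart for the spaces of forms $\Omega^p_h(V):=\mathbb{H}^0(V,\underline{\Omega}^p_V)$, where $\underline{\Omega}^p_V$ is the $p$th Du Bois complex.

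\begin{introtheorem}[Burke]\label{thmB}
Let $X$ be a variety with rational singularities, $Y$ an irreducible variety, and $f\colon Y\to X$ a dominant projective morphism whose general fiber is connected and has $\Omega_h^p=0$ for all $p>0$. Then
\[
f^*\colon \Omega_h^p(Z)\longrightarrow\Omega_h^p\big(f^{-1}(Z)\big)
\]
is bijective for every closed subvariety $Z\subset X$ and every $p\geq0$.
\end{introtheorem}

The proof in \cite{Bu} uses the decomposition theorem and a restriction theorem for mixed Hodge modules. We instead combine Koll\'ar's local freeness theorem with the argument of Namikawa \cite[Lemma 1.2]{Na} for the fibers of a resolution. Our two proofs are independent, and Theorem \ref{thmA} requires only \S\ref{ss:families} and \S\ref{ss:chow}. We do not treat the other results of \cite{Bu}, such as those on the higher cohomology of $\underline{\Omega}^0$.

\section{Preliminaries}

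\subsection{Families of zero-cycles}\label{ss:families}

Let $B$ be a smooth connected variety and $\pi\colon W\to B$ a projective morphism, not necessarily flat. For a morphism $h\colon B'\to B$ of smooth connected varieties, there is a refined pullback
\[
h^!\colon CH_{\dim B}(W)\longrightarrow CH_{\dim B'}(B'\times_BW),
\]
which is the flat pullback when $h$ is flat. Taking $B'$ to be a point $b\in B$, we see that a class $\xi\in CH_{\dim B}(W)$ has a \emph{value} $\xi_b\in CH_0(W_b)$. We use three formal properties \cite[Theorems 6.2 and 6.5, \S6.6, \S10.1]{Fu}.
\begin{enumerate}
\item[(a)] $(h^!\xi)_{b'}=\xi_{h(b')}$ for all $b'\in B'$.
\item[(b)] If $\pi_*\xi=d[B]$, then every $\xi_b$ has degree $d$.
\item[(c)] Suppose that $B$ is a curve. The image of $\xi_b$ in $CH_0(W)$ is $c_1(\pi^*\OO_B(b))\cap\xi$. For an integral curve $V\subset W$, the value $[V]_b$ is the cycle of the scheme $V_b$ if $V$ dominates $B$, and is zero otherwise.
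\end{enumerate}

The next two lemmas are standard. The first is specialization along a curve \cite[\S20.3]{Fu}. The field isomorphism in its proof is that of \cite[Lemma 2.1]{Vi1}, where it is credited to Totaro.

\begin{lemma}\label{lem:spec}
Let $W\to C$ be a projective morphism to a smooth connected curve, and let $\xi\in CH_1(W)$. If $\xi_c=0$ for uncountably many $c\in C$, then $\xi_c=0$ for all $c\in C$.
\end{lemma}

\begin{proof}
The morphism $W\to C$ and a cycle representing $\xi$ are defined over a countable algebraically closed field $k\subset\CC$. Pick a point $c$, not defined over $k$, with $\xi_c=0$. Evaluation at $c$ embeds $k(C)$ in $\CC$. The fields $\CC$ and $\overline{\CC(C)}$ are algebraically closed of the same transcendence degree over $k(C)$, so they are isomorphic over $k(C)$. This identifies $(W_c,\xi_c)$ with the geometric generic fiber and the restriction of $\xi$ to it.

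Thus $\xi$ vanishes over $\overline{\CC(C)}$, and hence over a finite extension of $\CC(C)$. By (a), we may replace $C$ by its normalization in this extension. Then $\xi$ vanishes on the generic fiber, so it is a combination of curves contained in fibers. All its values are zero by (c).
\end{proof}

For projective $F$, let $A_0(F)\subset CH_0(F)$ be the kernel of the degree map.

\begin{lemma}\label{lem:div}
Let $F$ be a projective variety. If $d\cdot A_0(F)=0$ for some $d\geq1$, then $A_0(F)=0$.
\end{lemma}

\begin{proof}
Rational equivalence preserves the degree on each connected component, so $F$ is connected. Hence $A_0(F)$ is generated by differences of two points on the same irreducible component. Two such points lie on an irreducible curve \cite[\S6]{Mu}, so their difference comes from the Jacobian of its normalization. Jacobians are divisible, and therefore $A_0(F)=d\cdot A_0(F)=0$.
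\end{proof}

\subsection{Forms on singular varieties}

This subsection is needed only for Theorem \ref{thmB}. By \cite[Theorems 3.6 and 7.12]{HJ}, $\Omega_h^p$ is a sheaf for the $h$-topology that agrees with $\Omega^p$ on smooth varieties. In particular, projective surjections $V_0\to V$ and $V_1\to V_0\times_VV_0$ give an exact sequence
\begin{equation}\label{descent}
0\longrightarrow\Omega_h^p(V)\longrightarrow\Omega_h^p(V_0)\longrightarrow\Omega_h^p(V_1),
\end{equation}
whose last map is the difference of the two pullbacks. If $V$ is projective, then $\Omega_h^p(V)=F^pH^p(V,\CC)$, functorially in $V$ \cite{DB}.

We call a projective variety \emph{$\Omega$-trivial} if it is nonempty and connected and has $\Omega_h^p=0$ for all $p>0$. By \eqref{descent}, any image of an $\Omega$-trivial variety is $\Omega$-trivial.

\begin{theorem}[{\cite[Theorem 2.6]{Ko}}]\label{thm:kollar}
Let $g\colon S\to B$ be a surjective morphism of smooth connected projective varieties that is smooth over the complement of a simple normal crossings divisor. Then $R^pg_*\OO_S$ is locally free for every $p$.
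\end{theorem}

The fibers need not be connected. See also \cite[Theorem 1.1]{FF} for the dual statement about $R^pg_*\omega_{S/B}$.

\section{From the general fiber to every fiber}

\subsection{Zero-cycles}\label{ss:chow}

We start with Burke's reduction to the fibers.

\begin{lemma}\label{lem:tsen}
If all fibers of a projective morphism $\pi\colon W\to Z$ have $CH_0\simeq\ZZ$, then $\pi_*\colon CH_0(W)\to CH_0(Z)$ is bijective.
\end{lemma}

\begin{proof}
The fibers are nonempty, so $\pi_*$ is onto. Let $z$ be a zero-cycle with $\pi_*z=\sum\divi(\phi_i)$, where $\phi_i\in\CC(C_i)^\times$ for integral curves $C_i\subset Z$. Choose integral curves $D_i\subset W$ mapping onto $C_i$. By Tsen's theorem, the norm $\CC(D_i)^\times\to\CC(C_i)^\times$ is surjective \cite[Ch.~X, \S7]{Se}, so $\phi_i$ is the norm of some $\psi_i$. The pushforward of $z-\sum\divi(\psi_i)$ is then zero as a cycle. This difference is therefore a sum of degree-zero cycles on fibers, each of which is rationally trivial.
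\end{proof}

\begin{theorem}[$\Rightarrow$ Theorem \ref{thmA}]\label{thm:chow}
Let $f\colon Y\to X$ be a dominant projective morphism of irreducible varieties whose very general fiber has $CH_0\simeq\ZZ$. Assume that $X$ has a resolution $r\colon X'\to X$ all of whose fibers have $CH_0\simeq\ZZ$. Then $f_*\colon CH_0(f^{-1}(Z))\to CH_0(Z)$ is bijective for every closed subvariety $Z\subset X$.
\end{theorem}

For smooth $X$ one takes $r=\mathrm{id}$. If $X$ is of klt type, the fibers of any resolution are connected and rationally chain connected \cite[Corollary 1.5]{HM}, so they have $CH_0\simeq\ZZ$. Hence Theorem \ref{thm:chow} implies Theorem \ref{thmA}.

\begin{proof}
Put $W=X'\times_XY$. The fiber of $W\to X'$ over $u$ is $Y_{r(u)}$. Choose a closed point of the generic fiber, of degree $d$ say, and let $\tau\in CH_{\dim X'}(W)$ be the class of its closure. By (b), each value $\tau_u\in CH_0(Y_{r(u)})$ has degree $d$.

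\smallskip
\emph{Step 1: the class $\tau_u$ depends only on $x=r(u)$.}
Let $h\colon C\to X'$ be the normalization of an integral curve in $X'_x$. Then $h^!\tau$ is a class on $C\times Y_x$. For a divisor $D=\sum n_ic_i$ on $C$, properties (a) and (c) give
\[
\sum n_i\,\tau_{h(c_i)}=\mathrm{pr}_{2*}\big(c_1(\mathrm{pr}_1^*\OO_C(D))\cap h^!\tau\big),
\]
and this vanishes if $D$ is principal. So $[u]\mapsto\tau_u$ defines a homomorphism $CH_0(X'_x)\to CH_0(Y_x)$. All points of $X'_x$ have the same class, which proves the claim. Write $\tau(x)$ for the common value.

\smallskip
\emph{Step 2: $d[y]=\tau(x)$ for every $y\in Y_x$.}
Let $\Sigma\subset X$ be a countable union of proper closed subsets, outside which $r$ is an isomorphism and the fibers of $f$ have $CH_0\simeq\ZZ$. Since $Y$ is irreducible, there is a morphism $\gamma\colon C\to Y$ from a smooth connected curve whose image contains $y$ and a point not lying over $\Sigma$. Only countably many points of $C$ lie over $\Sigma$. Since $r$ is proper, $f\circ\gamma$ lifts to a morphism $h\colon C\to X'$.

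Let $\Gamma\subset C\times_XY=C\times_{X'}W$ be the graph of $\gamma$, and set $\xi=d[\Gamma]-h^!\tau$. By (a) and (c),
\[
\xi_c=d\,[\gamma(c)]-\tau_{h(c)}\qquad\text{for all }c\in C.
\]
This class has degree zero, so it vanishes whenever $c$ does not lie over $\Sigma$. By Lemma \ref{lem:spec}, it vanishes for all $c$. A point $c$ with $\gamma(c)=y$ gives the claim.

\smallskip
We have proved \eqref{key}, so $d\cdot A_0(Y_x)=0$ for every $x\in X$. Lemma \ref{lem:div} gives $CH_0(Y_x)\simeq\ZZ$, and Lemma \ref{lem:tsen} applies to $f^{-1}(Z)\to Z$.
\end{proof}

\begin{remark}[{\bf Other fields}]
The proof of Theorem \ref{thm:chow} constructs no birational modification, and it works unchanged over any uncountable algebraically closed field. In particular, Theorem \ref{thmA} holds over such fields, in every characteristic, when $X$ is smooth.
\end{remark}

\subsection{Holomorphic forms}

We need analogues of Lemmas \ref{lem:tsen} and \ref{lem:spec}. The first is proved with the usual filtration by forms from the base. For rationally chain connected fibers, compare \cite{Ke} and \cite[\S5]{HJ}.

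\begin{lemma}\label{lem:hdescent}
If all fibers of a projective morphism $\pi\colon W\to Z$ are $\Omega$-trivial, then $\pi^*\colon\Omega_h^p(Z)\to\Omega_h^p(W)$ is bijective for all $p\geq0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Omega_h^p(W)$. By \eqref{descent}, it suffices to show that $a^*\alpha=b^*\alpha$ whenever $B$ is smooth and connected and $a,b\colon B\to W$ satisfy $\pi a=\pi b$. After base change we may assume that $Z=B$ and that $a,b$ are sections. It is then enough to show that $\alpha$ is pulled back from $B$, after shrinking $B$.

Choose resolutions $W_0\to W$ and $W_1\to W_0\times_WW_0$. Shrink $B$ so that $W_0$ and $W_1$ are smooth over $B$ and $\Omega^1_B$ has a basis $e_1,\dots,e_n$. Let $L^j\subset\Omega^p_{W_i}$ be the image of $\Omega_B^j\otimes\Omega^{p-j}_{W_i}$, so that
\[
L^j/L^{j+1}=\Omega_B^j\otimes\Omega^{p-j}_{W_i/B}.
\]
Suppose that $\alpha|_{W_0}$ lies in $L^j$, and write its class as $\sum_{|I|=j}e_I\otimes\beta_I$. The two pullbacks of $\beta_I$ to $W_1$ agree. By \eqref{descent}, the restriction of $\beta_I$ over any $t\in B$ belongs to $\Omega_h^{p-j}(W_t)$. If $j<p$, this space is zero, so $\alpha|_{W_0}$ lies in $L^{j+1}$.

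We may therefore take $j=p$. Each $\beta_I$ is now a function, and it is constant on the fibers of $W_0\to B$ because $\Omega_h^0(W_t)=\CC$. It descends along this smooth surjection. Thus $\alpha|_{W_0}$, and hence $\alpha$, is pulled back from $B$.
\end{proof}

For a resolution of a rational singularity, the next lemma is essentially \cite[Lemma 1.2]{Na}. The point is that the vanishing of $R^pg_*\OO_S$ can be relaxed to local freeness.

\begin{lemma}\label{lem:hspec}
Let $S\to W\to B$ be projective surjections of irreducible varieties, with $S$ smooth, and let $g$ be the composition. Fix $p>0$. If $R^pg_*\OO_S$ is locally free and $\Omega_h^p(W_t)=0$ for general $t\in B$, then $\Omega_h^p(W_b)=0$ for all $b\in B$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Omega_h^p(W_b)=F^pH^p(W_b,\CC)$. By topological proper base change, the conjugate $\overline{\alpha}$ extends to a class $\beta\in H^p(W_U,\CC)$ over an analytic neighborhood $U$ of $b$. Pulling $\beta$ back to $S_U$ and applying $\CC\to\OO_S^{\mathrm{an}}$ gives a section $s$ of $(R^pg_*\OO_S)^{\mathrm{an}}$ over $U$.

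For general $t\in U$, the fiber $S_t$ is smooth and $s(t)\in H^p(S_t,\OO_{S_t})$ is the $(0,p)$-component of $\beta|_{S_t}$. The class $\beta|_{S_t}$ lies in the image of $H^p(W_t,\CC)\to H^p(S_t,\CC)$, which is a Hodge substructure. Since $F^pH^p(W_t,\CC)=0$, strictness shows that this substructure has no $(p,0)$-part, and hence no $(0,p)$-part. So $s(t)=0$ for general $t$, and local freeness gives $s=0$.

Let $V\to S_b$ be a resolution. Since $s=0$, the class $\overline{\alpha}|_V$ maps to zero in $H^p(V,\OO_V)$. It has type $(0,p)$, so it vanishes. As $V\to W_b$ is surjective, \eqref{descent} gives $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose resolutions $r\colon X'\to X$ and $S\to Y$ such that $f$ induces a morphism $g\colon S\to X'$ with all $R^pg_*\OO_S$ locally free. To obtain them, compactify $f$ and resolve its source. Choose a smooth dense open set $U\subset X$ over which the resulting map is smooth. Blow up the base outside $U$ until it is smooth and the complement of $U$ is a simple normal crossings divisor, and resolve the induced rational map without changing it over $U$. Then apply Theorem \ref{thm:kollar} and restrict over $X$.

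Let $Y'\subset X'\times_XY$ be the image of $S$. It surjects onto $Y$ and agrees with $Y$ over $U$. The fibers of $Y'\to X'$ and of $X'\to X$ are connected by Stein factorization, since the general fibers are connected and the targets are normal. They are in fact $\Omega$-trivial. For the first map, apply Lemma \ref{lem:hspec} to $S\to Y'\to X'$. For the second, apply it to $X'=X'\to X$, where $R^pr_*\OO_{X'}=0$ for $p>0$ because $X$ has rational singularities.

Fix $x\in X$. Lemma \ref{lem:hdescent}, applied to $Y'_x\to X'_x$, shows that $Y'_x$ is $\Omega$-trivial. Hence so is its image $Y_x$. Applying Lemma \ref{lem:hdescent} to $f^{-1}(Z)\to Z$ finishes the proof.
\end{proof}

\end{document}
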